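# Anisotropic models in noncompact Kaluza-Klein theory beyond the cylinder condition: nonlinear stability of the Bianchi type III solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bianchi type III solutions of the modified Brans-Dicke theory (MBDT) found by Rasouli and Moniz depend on time only. We remove this restriction, together with every other symmetry assumption. Each sufficiently small, compactly supported perturbation of their Cauchy data is shown to generate a future geodesically complete five-dimensional (5D) vacuum solution, which approaches the exact one at the rate $t^{-3/2+\delta}$ away from the wave front. Explicit data with six free functions of all four space coordinates are given. On a 4D hypersurface, the induced matter, the Brans-Dicke field and the scale factor of the extra dimension retain the leading terms of the homogeneous model, with the same coefficients. The stability theorem holds in every space-time dimension $n+1\ge4$, with the rate $t^{-(n-1)/2+\delta}$, and includes general relativity with a massless scalar field.

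## I. Introduction

In noncompact Kaluza-Klein theories, the matter observed in four dimensions is attributed to the geometry of an empty 5D bulk [1]. When the bulk obeys the Brans-Dicke (BD) equations, this idea leads to the MBDT [2]. A defining feature of these theories is that the cylinder condition is abandoned, so that the fields may depend on the extra coordinate $l$.

Rasouli and Moniz [3] obtained Kantowski-Sachs, Bianchi type I and Bianchi type III solutions of the MBDT and computed their induced matter; see also the review [4]. These solutions contain finitely many constants, and they do satisfy the cylinder condition. Kasner-type solutions that depend on $l$ are also known [5], again with finitely many constants. Such families do not tell us whether their predictions survive when the symmetry is broken.

For Bianchi type III, this question arises already in 4D general relativity. Choquet-Bruhat and Moncrief [6,7] proved future stability on $\Sigma\times S^1$, with $\Sigma$ a closed hyperbolic surface, for vacuum perturbations that are invariant along the circle. That assumption is itself a cylinder condition. Linear perturbations without it were studied in [8].

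Nonlinear stability without symmetry is known for Lorentz cones over negatively curved Einstein spaces. Under suitable hypotheses, it was proved by Andersson and Moncrief [9] in the closed case, and by Wang and Yuan [10] and Wang [11] in the noncompact case. These theorems concern perturbations of the cone itself that are small in Sobolev norms. The Bianchi type III solutions are not such perturbations, since their difference from the relevant cone is not square integrable. A recent account of the space-times known to be stable without a cosmological constant is given in [12]. As far as we know, future stability without symmetry has not been proved for any Bianchi type III solution with vanishing cosmological constant.

The purpose of this work is to prove it for all the Bianchi type III solutions of [3] with a space-like extra dimension, and for their analogues in other dimensions. The argument has three steps:

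- A logarithmic change of time places the entire future of the perturbation in a region where the exact solution approaches a flat cone.
- A suitable wave gauge diagonalizes the linearized equations on that cone.
- An optimal spectral bound makes the 5D perturbation decay faster than the terms that produce the induced matter.

The paper is arranged as follows. Section II recalls the field equations, and Section III presents the exact solutions. In Section IV we state and prove the main result and construct Cauchy data to which it applies. Section V derives the effective 4D cosmology. Section VI contains our conclusions.

## II. The modified Brans-Dicke framework

In $n+1$ dimensions, the vacuum BD equations for the metric $\mathcal G$ and the scalar field $\phi>0$ are

$$
R_{ab}(\mathcal G)=\frac{\omega}{\phi^2}\nabla_a\phi\nabla_b\phi+\frac1\phi\nabla_a\nabla_b\phi,\qquad \nabla^2\phi=0. \tag{2.1}
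$$

We take $n\ge3$; the MBDT corresponds to $n=4$. Let us define

$$
g=\phi^{2/(n-1)}\mathcal G,\qquad \chi=\ln\phi,\qquad \kappa=\omega+\frac n{n-1},\qquad \lambda=\frac{n-1}2 .
$$

We exclude the degenerate coupling $\kappa=0$, but allow either sign of $\kappa$. In these Einstein frame variables, (2.1) becomes

$$
R_{ab}(g)=\kappa\,\partial_a\chi\,\partial_b\chi,\qquad \Box_g\chi=0. \tag{2.2}
$$

For $n=4$, let $\mathsf g_{\mu\nu}$ be the metric induced by $\mathcal G$ on a hypersurface $l=l_0$, and let $\mathcal D$ be its covariant derivative. The total induced source $\Theta_{\mu\nu}$ is determined by the 4D field equation of the MBDT [2,3],

$$
G^{(4)}_{\mu\nu}=\frac{8\pi}{\phi}\Theta_{\mu\nu}
+\frac{\omega}{\phi^2}\Big[\mathcal D_\mu\phi\,\mathcal D_\nu\phi-\tfrac12\mathsf g_{\mu\nu}(\mathcal D\phi)^2\Big]
+\frac1\phi\big(\mathcal D_\mu\mathcal D_\nu\phi-\mathsf g_{\mu\nu}\mathcal D^2\phi\big). \tag{2.3}
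$$

In the notation of [3], $\Theta_{\mu\nu}=T^{[\rm BD]}_{\mu\nu}-\mathsf g_{\mu\nu}V/16\pi$. This combination does not depend on the integration constant in the induced potential $V$. The scale factor of the extra dimension is $\psi=(\mathcal G^{ll})^{-1/2}$. For a diagonal solution that is independent of $l$, one has [3]

$$
\Theta_{\mu\nu}=\frac{\phi}{8\pi\psi}\,\mathcal D_\mu\mathcal D_\nu\psi . \tag{2.4}
$$

## III. Exact Bianchi type III vacuum solutions in the bulk

Let $(\Sigma,\sigma)$ be the hyperbolic plane or a closed surface of curvature $-1$. Consider

$$
\bar{\mathcal G}=b^2(\eta)(-d\eta^2+\sigma)+\sum_{I=1}^{n-2}a_I^2(\eta)(dx^I)^2,\qquad x\in\mathbb R^{n-2},
$$

and put $\mathcal V=b\bar\phi\prod_Ia_I$. With a prime denoting $d/d\eta$, equations (2.1) reduce to

$$
[\mathcal V(\ln a_I)']'=[\mathcal V(\ln\bar\phi)']'=0,\qquad [\mathcal V(\ln b)']'=\mathcal V,
$$

$$
[(\ln b\mathcal V)']^2-2[(\ln b)']^2-\sum_I[(\ln a_I)']^2-(\omega+1)[(\ln\bar\phi)']^2=2 .
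$$

They are solved by taking $a_I$, $\bar\phi$ and $b/(b_0\sinh\eta)$ to be the powers $p_I$, $\beta$ and $p_0$ of $\tanh(\eta/2)$, where $b_0>0$ and

$$
p_0+\beta+\sum_Ip_I=0,\qquad p_0^2+\sum_Ip_I^2+(\omega+1)\beta^2=2 . \tag{3.1}
$$

In terms of $t=b_0\cosh\eta$, the solution reads

$$
\bar{\mathcal G}=F^{p_0}\big[-dt^2+(t^2-b_0^2)\sigma\big]+\sum_IF^{p_I}(dx^I)^2,\qquad
\bar\phi=F^{\beta/2},\qquad F=\frac{t-b_0}{t+b_0}. \tag{3.2}
$$

The cosmic time is $t+O(\ln t)$. Constant factors in $a_I$ and $\bar\phi$ have been scaled away. Solutions of this type are familiar in multidimensional cosmology [13], and we do not claim them as new.

For $n=4$ we write $(x^1,x^2)=(r,l)$ and $(m_1,m_2,m_3,m_4)=(p_1,p_0,\beta,p_2)$. The Bianchi type III solutions of [3] form the subfamily $m_1=-2m_2$.

## IV. Vacuum solutions without symmetry

Fix any solution (3.2), a time $t_0>b_0$ and a compact subset $K$ of the slice $S=\{t=t_0\}$. Let $M=[t_0,\infty)\times\Sigma\times\mathbb R^{n-2}$, and let $J\subset M$ be the causal future of $K$ in the metric (3.2). Cauchy data consist of the induced metric, the second fundamental form, the scalar field and its normal derivative.

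**Theorem.** *There is an integer $N=N(n)$ such that, for each $\delta\in(0,1/2)$, the following holds for all sufficiently small $\varepsilon>0$. Let smooth Cauchy data on $S$ satisfy the constraints, agree with those of (3.2) outside $K$, and differ from them by at most $\varepsilon$ in $C^N$. Then they generate a smooth solution $(\mathcal G,\phi)$ of (2.1) on $M$ with these properties:*

*(a) $M$ is the future Cauchy development of $S$, and the solution equals (3.2) outside $J$.*

*(b) All causal geodesics are future complete, in both the Jordan and the Einstein frame.*

*(c) For each $c<1$, in the region $|x|\le ct$,*

$$
|\bar\nabla^i(\mathcal G-\bar{\mathcal G})|+|\bar\nabla^i(\phi-\bar\phi)|\le C\varepsilon\,t^{-\lambda-i+\delta},\qquad i=0,1,2. \tag{4.1}
$$

*Here $\bar\nabla$ is the connection of (3.2), components are taken in its comoving orthonormal frame, and $C$ is independent of $\varepsilon$ and of the perturbation.*

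The proof occupies Subsections A–E. It also gives an estimate, (4.16), that holds up to the wave front.

We use the standard local theory of quasilinear wave systems [14] in the following form. Smooth, compactly supported data give a unique smooth solution. This solution continues as long as the system remains uniformly hyperbolic and the $C^2$ norm remains bounded. On a fixed time interval, $O(\varepsilon)$ perturbations of the data of a given solution, in a sufficiently high norm, give $O(\varepsilon)$ perturbations of that solution in any prescribed $C^i$ norm.

### A. Comparison with a flat cone

Causal curves of (3.2) satisfy $|dx/dt|\le1+C/t$. Hence there is $C_0>0$ such that $|x|\le t+C_0\ln t$ on $J$ for large $t$. We introduce the new time coordinate

$$
T=t+(C_0+2)\ln t . \tag{4.2}
$$

For large $t$, the set $J$ then lies in

$$
U=\{\,T>e,\ \ T-|x|>\ln T\,\}.
$$

On $T>|x|$, define $s$, $y$ and $z$ by $T=e^s\cosh z$, $x=e^sy$ and $|y|=\sinh z$. The flat metric $g_0=-dT^2+T^2\sigma+|dx|^2$ becomes

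$$
g_0=e^{2s}(-ds^2+\gamma),\qquad \gamma=\cosh^2\!z\;\sigma+|dy|^2-\frac{(y\cdot dy)^2}{1+|y|^2}. \tag{4.3}
$$

The manifold $\mathcal N=(\Sigma\times\mathbb R^{n-2},\gamma)$ is the quotient of hyperbolic space $\mathbb H^n$ by the fundamental group of $\Sigma$. It is complete, and its injectivity radius is at least that of $\Sigma$. The usual Sobolev, product and elliptic estimates therefore hold on it.

On $U$ we have $e^{2s}=T^2-|x|^2>T\ln T$. Consequently, $J\setminus\{s>s_1\}$ is compact for every $s_1$.

Let $D$ be the connection of $\gamma$, and let $\mathbb D=(\partial_s,D)$ be the product connection. In the estimates that follow, tensors are measured with $ds^2+\gamma$. Write the Einstein frame background as

$$
\bar g=e^{2s}(-ds^2+\gamma+\bar w).
$$

We claim that, for every $i$ and for large $s$,

$$
|\mathbb D^i\bar w|+|\mathbb D^i\bar\chi|\le C_i/s\qquad\text{on }U. \tag{4.4}
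$$

Indeed, (3.2) and (4.2) give

$$
\bar g-g_0=f_0\,dT^2+\sum_If_I\,(dx^I)^2+f_\Sigma\,T^2\sigma .
$$

The functions $f_0$, $f_I$ and $\bar\chi$ of $T$ are $O(1/T)$, while $f_\Sigma=O(T^{-1}\ln T)$. These bounds are preserved by any power of $T\partial_T$.

The $y^I$ are restrictions of linear functions to the unit hyperboloid, so $DDy^I=y^I\gamma$ and $|Dy^I|^2=1+(y^I)^2$. All derivatives of $y^I$ and of $\cosh z=(1+|y|^2)^{1/2}$ are thus $O(\cosh z)$. It follows that $|\mathbb D^iT|+|\mathbb D^ix^I|\le C_iT$, and that $\alpha=d\ln\cosh z$ is bounded with all its derivatives.

The metric $\gamma$ is a warped product with fibre $\Sigma$. Therefore the tensor $\Pi=\cosh^2\!z\,\sigma$ satisfies

$$
D_i\Pi_{jk}=-\alpha_j\Pi_{ik}-\alpha_k\Pi_{ij},
$$

and it too is bounded with all its derivatives. We conclude that

$$
|\mathbb D^i\bar w|\le C_i\big(Te^{-2s}+T^{-1}\ln T\big),\qquad |\mathbb D^i\bar\chi|\le C_i/T .
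$$

Since $Te^{-2s}<1/\ln T\le1/s$ on $U$, this proves (4.4).

### B. A gauge that decouples the linearized equations

Let $h=g-\bar g$. On $T>|x|$ we decompose it as

$$
e^{-2s}h=A\,ds^2+B\otimes ds+ds\otimes B+H,\qquad \theta=\operatorname{tr}_\gamma H,\qquad \hat H=H-\frac\theta n\gamma ,
$$

where $B$ and $H$ are tangent to $\mathcal N$. The unknowns are collected in

$$
v=(A,\,B,\,\theta,\,\hat H,\,\chi-\bar\chi).
$$

Let $\vartheta(s)$ be a smooth function that vanishes for $s\le0$ and equals one for $s\ge1$, extended by zero to the rest of $M$. We define the one-forms

$$
W_a=g_{ab}\,g^{cd}\big[\Gamma^b_{cd}(g)-\Gamma^b_{cd}(\bar g)\big],\qquad E=\vartheta\,[(A+\theta)\,ds+2B],\qquad Z=W+E .
$$

With $\nabla$ now denoting the connection of $g$, we replace (2.2) by

$$
-2\big(R_{ab}-\kappa\,\partial_a\chi\,\partial_b\chi\big)+(\nabla_a+2\vartheta\,\partial_as)Z_b+(\nabla_b+2\vartheta\,\partial_bs)Z_a=0,\qquad \Box_g\chi=0 . \tag{4.5}
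$$

This is a quasilinear wave system with principal part $g^{cd}\partial_c\partial_d$, and the background solves it. Gauge source functions are due to Friedrich [15], and damping terms of this kind appear in [16]. Their combined use in stability proofs follows Ringström [17]; see also [18]. The particular coefficients above are adapted to the cone.

As usual, we keep the background lapse and shift on $S$ and choose their time derivatives so that $Z=0$ there. The resulting perturbation of the data is $O(\varepsilon)$ and supported in $K$. The constraints then give $\nabla Z=0$ on $S$. The Bianchi identity, applied to (4.5), gives a linear homogeneous wave equation for $Z$. Thus $Z$ remains zero, and solutions of (4.5) with these data solve (2.2).

Let us linearize (4.5) in the model case $\bar g=g_0$, $\bar\chi=0$, $\vartheta=1$. As $g_0$ is flat, the metric equation becomes

$$
\Box h_{ab}+\nabla_aE_b+\nabla_bE_a+2(\partial_as\,Z_b+\partial_bs\,Z_a)=0, \tag{4.6}
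$$

with $W_a=\nabla^bh_{ab}-\frac12\nabla_a\operatorname{tr}h$.

Put $\tau=e^s$ and use a $g_0$-orthonormal frame with $e_0=\partial_\tau$. The components of $h$ in this frame are $A$, $B_i$ and $H_{ij}$. In this section an overdot means $\partial_s$. We have $\tau\nabla_0=\partial_s$ on components, and

$$
\begin{aligned}
\tau(\nabla_ih)_{00}&=D_iA-2B_i,\\
\tau(\nabla_ih)_{0j}&=D_iB_j-H_{ij}-A\delta_{ij},\\
\tau(\nabla_ih)_{jk}&=D_iH_{jk}-\delta_{ij}B_k-\delta_{ik}B_j .
\end{aligned}
$$

Let $\Delta=D^iD_i$ and $\Box_0=-\partial_s^2-(n-1)\partial_s+\Delta$. Applying these formulas twice, we get

$$
\begin{aligned}
\tau^2(\Box h)_{00}&=\Box_0A-4D^iB_i+2\theta+2nA,\\
\tau^2(\Box h)_{0j}&=\Box_0B_j-2D^iH_{ij}-2D_jA+(n+3)B_j,\\
\tau^2(\Box h)_{jk}&=\Box_0H_{jk}-2D_jB_k-2D_kB_j+2H_{jk}+2A\delta_{jk}.
\end{aligned} \tag{4.7}
$$

The other terms of (4.6) are given by

$$
\begin{aligned}
2\tau^2\nabla_0E_0&=2(\dot A+\dot\theta-A-\theta),\\
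\tau^2(\nabla_0E_j+\nabla_jE_0)&=2\dot B_j-4B_j+D_j(A+\theta),\\
\tau^2(\nabla_jE_k+\nabla_kE_j)&=2D_jB_k+2D_kB_j-2(A+\theta)\delta_{jk},
\end{aligned} \tag{4.8}
$$

and

$$
\begin{aligned}
\tau Z_0&=-\tfrac12(\dot A+\dot\theta)+D^iB_i-(n-1)A,\\
\tau Z_j&=-\dot B_j+D^iH_{ij}-(n-1)B_j-\tfrac12D_j(\theta-A).
\end{aligned}
$$

To form (4.6), we add (4.7) and (4.8), and then add $4\tau Z_0$ to the first line and $2\tau Z_j$ to the second. All the derivative couplings cancel:

$$
\Box_0A=2(n-1)A,\qquad \Box_0B=(n-1)B,\qquad \Box_0H=-2H+2\theta\gamma .
$$

The linearized scalar equation is $\Box_0(\chi-\bar\chi)=0$. After separating the trace of $H$, the whole system is diagonal:

$$
\ddot v+2\lambda\dot v+Lv=0,\qquad L=-\Delta+\operatorname{diag}\big(2(n-1),\ n-1,\ 2(n-1),\ -2,\ 0\big). \tag{4.9}
$$

### C. The spectral bound

We now show that, on $L^2(\mathcal N)$,

$$
L\ge\lambda^2 . \tag{4.10}
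$$

*(i) The components other than $\hat H$.* On functions of $z$, the Laplacian is $\partial_z^2+[2\tanh z+(n-3)\coth z]\partial_z$. For the smooth positive function $f=(\cosh z)^{-\lambda}$, this gives

$$
-\Delta f=\big[\lambda(n-2)\cosh^{-2}\!z+\lambda^2\tanh^2\!z\big]f\ge\lambda^2f, \tag{4.11}
$$

because $n-2\ge\lambda$. Hence every compactly supported function $u$ satisfies

$$
\int|Du|^2=\int f^2|D(u/f)|^2-\int\frac{\Delta f}{f}u^2\ge\lambda^2\int u^2 .
$$

Kato's inequality extends this bound to tensors. It remains to prove that $P=-\Delta$, acting on trace-free symmetric tensors, satisfies $P\ge\lambda^2+2$.

*(ii) Trace-free tensors on $\mathbb H^n$.* Here the bound is known [19]. We recall a short proof, which combines Koiso's identity [20] with the method of Donnelly and Xavier [21]. Let $\hat H$ have compact support, and put

$$
C_{ijk}=D_i\hat H_{jk}-D_j\hat H_{ik},\qquad d_k=D^i\hat H_{ik}.
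$$

In curvature $-1$ we have $D^iD_j\hat H_{ik}=D_jd_k-n\hat H_{jk}$. Integration by parts gives

$$
Q:=\int\big(\tfrac12|C|^2+|d|^2\big)=\int\big(|D\hat H|^2-n|\hat H|^2\big).
$$

For any vector field $X$, expanding the squares and integrating by parts once more yields

$$
\begin{aligned}
0&\le\int\Big(\tfrac12\big|C_{ijk}+X_i\hat H_{jk}-X_j\hat H_{ik}\big|^2+\big|d_k-X^i\hat H_{ik}\big|^2\Big)\\
&=Q+\int\Big[\big(|X|^2-\operatorname{div}X\big)|\hat H|^2+2D^jX^i\,\hat H_{ik}\hat H_j{}^k\Big].
\end{aligned}
$$

Take $X=\frac{n-3}2D\mathfrak b$, where $\mathfrak b$ is a Busemann function, so that $|D\mathfrak b|=1$ and $DD\mathfrak b=\gamma-d\mathfrak b^2$. Then $Q\ge\frac14(n-3)^2\int|\hat H|^2$. Since $n+\frac14(n-3)^2=\lambda^2+2$, we obtain

$$
P_{\mathbb H^n}\ge\lambda^2+2 . \tag{4.12}
$$

*(iii) Passage to the quotient.* We adapt the argument of Cowling, Haagerup and Howe [22]. Let $G$ be a real even function whose Fourier transform is smooth and supported in $[-R,R]$.

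By finite propagation speed [23], $G(\sqrt{P_{\mathbb H^n}})$ has a smooth kernel that vanishes at distances greater than $R$. The operator $G(\sqrt{P_{\mathcal N}})$ acts on lifted tensors through the same kernel. By isotropy and homogeneity, the pointwise Hilbert-Schmidt norm of the kernel is a function $k_G(\varrho)$ of the distance $\varrho$ alone.

Let $\Xi(\varrho)$ be the radial solution of $-\Delta\Xi=\lambda^2\Xi$ on $\mathbb H^n$ with $\Xi(0)=1$. It obeys Harish-Chandra's bound [24]

$$
0<\Xi\le C(1+\varrho)e^{-\lambda\varrho}.
$$

Let $\tilde f(\varrho)$ be the mean of the lift of $f$ over the sphere of radius $\varrho$ about a point $o$. By (4.11), the quantity $\sinh^{n-1}\!\varrho\,(\tilde f'\Xi-\tilde f\,\Xi')$ is nonincreasing, and it vanishes at $\varrho=0$. Thus $\tilde f\le f(o)\,\Xi$.

Schur's test with the weight $f$, followed by the Cauchy-Schwarz inequality, now gives

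$$
\|G(\sqrt{P_{\mathcal N}})\|\le\int_{\mathbb H^n}k_G\,\Xi\le C(1+R)^{3/2}\|k_G\|_{L^2(\mathbb H^n)} .
$$

Apply this to $G^j$, whose Fourier transform is supported in $[-jR,jR]$. Its kernel is obtained by applying $G(\sqrt{P_{\mathbb H^n}})^{j-1}$ to the kernel of $G(\sqrt{P_{\mathbb H^n}})$. Using self-adjointness, we find

$$
\|G(\sqrt{P_{\mathcal N}})\|^j\le C(1+jR)^{3/2}\,\|G(\sqrt{P_{\mathbb H^n}})\|^{j-1}\,\|k_G\|_{L^2}.
$$

Taking $j$-th roots and letting $j\to\infty$ shows that $\|G(\sqrt{P_{\mathcal N}})\|\le\|G(\sqrt{P_{\mathbb H^n}})\|$. Such functions $G$ approximate the Gaussian uniformly. Therefore $\|e^{-P_{\mathcal N}}\|\le e^{-\lambda^2-2}$ by (4.12), and (4.10) is proved.

The constant in (4.10) cannot be increased. Indeed, $\mathcal N$ contains arbitrarily large balls of $\mathbb H^n$, whose scalar spectrum starts at $\lambda^2$.

### D. The nonlinear estimate

We return to (4.5) with the true background, in $U$ and for large $s$. The system is unchanged when $g$ and $\bar g$ are multiplied by the same constant and $v$ is held fixed. When written with $\mathbb D$, it therefore has no explicit dependence on $s$. It takes the form

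$$
e^{2s}g^{ab}\,\mathbb D_a\mathbb D_bv=\mathcal F(\mathcal B,v,\mathbb Dv).
$$

Here $\mathcal B$ denotes $(\bar w,\bar\chi)$ and their derivatives up to second order. The smooth function $\mathcal F$ is built from its arguments and from the parallel tensors $ds$ and $\gamma$.

For the actual background, $\mathcal F(\mathcal B,0,0)=0$, because $v=0$ is a solution. At $\mathcal B=0$ and $v=0$, the linearization is (4.9). We divide by the coefficient of $\ddot v$ and apply Taylor's formula in $(v,\mathbb Dv)$, obtaining

$$
\ddot v+2\lambda\dot v+Lv=\mathsf a^{ij}D_iD_jv+2\mathsf b^iD_i\dot v+\mathsf c\cdot(v,\mathbb Dv). \tag{4.13}
$$

The symmetric tensor $\mathsf a$ and the vector $\mathsf b$ are smooth functions of $(\bar w,v)$, and they are the same for all components of $v$. The matrix $\mathsf c$ is a smooth function of $(\mathcal B,v,\mathbb Dv)$. All three vanish when their arguments vanish.

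Fix an integer $m$ with $2m>n/2+1$. Consider a solution that is compactly supported in $U$ on each slice of constant $s$, and set

$$
\|v\|_*=\|v\|_{H^{2m+1}(\mathcal N)}+\|\dot v\|_{H^{2m}(\mathcal N)},\qquad \epsilon_1=\frac1s+\|v\|_* .
$$

Assume that $\epsilon_1$ is small. Split each of $\mathsf a,\mathsf b,\mathsf c$ into its value at $v=0$ and a remainder. By (4.4), the first part is $O(1/s)$ with all its derivatives on the support of $v$. By the composition estimate, the remainder is $O(\|v\|_*)$ in $H^{2m}$. Sobolev embedding also shows that $\mathsf a$, $\mathsf b$, $\mathbb D\mathsf a$ and $\mathbb D\mathsf b$ are pointwise $O(\epsilon_1)$ on the support.

The operator $(1-\Delta)^m$ commutes with $L$ and $\partial_s$. Thus $u=(1-\Delta)^mv$ satisfies

$$
\ddot u+2\lambda\dot u+Lu=\mathsf a^{ij}D_iD_ju+2\mathsf b^iD_i\dot u+\mathsf r,\qquad \|\mathsf r\|_{L^2}\le C\epsilon_1\|v\|_* . \tag{4.14}
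$$

To check the last bound, note that $\mathsf r$ contains three kinds of terms:

- The term $(1-\Delta)^m[\mathsf c\cdot(v,\mathbb Dv)]$ is controlled because $H^{2m}$ is an algebra.
- Curvature commutators give $\mathsf a$ or $\mathsf b$ times at most $2m$ derivatives of $v$ or $\dot v$.
- The remaining terms are products of derivatives of $(D\mathsf a,D\mathsf b)$ and of $(D^2v,D\dot v)$, of total order at most $2m-1$. The product estimate in $H^{2m-1}$ applies to them, since $2m-1>n/2$.

We use a corrected energy, in the spirit of [6,9]. With $Y=\dot u+\lambda u$ and $L^2(\mathcal N)$ norms, let

$$
\mathcal E_0=\|Y\|^2+\langle(L-\lambda^2)u,u\rangle+\delta^2\|u\|^2,\qquad
\mathcal E=\mathcal E_0+\int\mathsf a^{ij}D_iu\cdot D_ju .
$$

By (4.10), $\mathcal E_0$ controls $\|u\|^2$ and hence also $\|Du\|^2$. By elliptic regularity, $\mathcal E_0$ is equivalent to $\|v\|_*^2$, with constants that depend on $\delta$. Moreover, $\mathcal E=(1+O(\epsilon_1))\mathcal E_0$.

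Equation (4.14) gives

$$
\dot{\mathcal E}_0=-2\lambda\mathcal E_0+2\delta^2\langle u,Y\rangle+2\langle Y,\ \mathsf a^{ij}D_iD_ju+2\mathsf b^iD_i\dot u+\mathsf r\rangle .
$$

The second term is at most $\delta\mathcal E_0$. Integration by parts shows that

$$
\begin{aligned}
4\langle Y,\mathsf b^iD_i\dot u\rangle&=-2\int(\operatorname{div}\mathsf b)|Y|^2-4\lambda\langle Y,\mathsf b^iD_iu\rangle=O(\epsilon_1\mathcal E),\\
2\langle Y,\mathsf a^{ij}D_iD_ju\rangle&=-\frac d{ds}\int\mathsf a^{ij}D_iu\cdot D_ju+O(\epsilon_1\mathcal E).
\end{aligned}
$$

Hence $\dot{\mathcal E}\le-(2\lambda-\delta-C\epsilon_1)\mathcal E$. There is consequently a number $\epsilon_*>0$, depending only on the background, $C_0$ and $\delta$, such that

$$
\epsilon_1\le\epsilon_*\quad\Longrightarrow\quad\dot{\mathcal E}\le-2(\lambda-\delta)\,\mathcal E . \tag{4.15}
$$

### E. Global existence and completeness

We first locate the support of the perturbation. Subtract the background equations from (4.5). For a smooth solution, the terms containing $g^{ab}-\bar g^{ab}$ are smooth multiples of $h$. The perturbation therefore solves a linear homogeneous wave system whose principal part is given by $\bar g$. It follows that its support lies in $J$.

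Choose $s_0\ge2/\epsilon_*$ so large that $J\cap\{s\ge s_0\}\subset U$ and the preceding estimates apply. Then choose $t_1$ such that the compact set $J\setminus\{s>s_0+1\}$ lies in $t<t_1$. For small $\varepsilon$, the local theory gives a solution on $t_0\le t\le t_1$. Extended by zero outside $J$, it is defined on $[s_0,s_0+1]\times\mathcal N$, where $\|v\|_*\le C\varepsilon$.

To continue it in $s$, multiply the right side of (4.13) by a cutoff that is supported in $U$ and equals one near $J\cap\{s\ge s_0\}$. This gives a wave system on all of $[s_0,\infty)\times\mathcal N$, which is uniformly hyperbolic for small $v$. Near $J$, its light cones at $v=0$ are those of $\bar g$. The support argument thus keeps $v$ inside $J$, where the cutoff has no effect.

As long as $\|v\|_*\le\epsilon_*/2$, inequality (4.15) gives

$$
\|v\|_*\le C\varepsilon\,e^{-(\lambda-\delta)(s-s_0)}.
$$

For small $\varepsilon$ the right side is less than $\epsilon_*/4$, so the assumed bound can never be reached. Sobolev embedding, together with (4.13) for $\ddot v$, bounds the $C^2$ norm. The solution therefore exists for all $s\ge s_0$, and

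$$
\|v\|_*+\sum_{i\le2}\sup_{\mathcal N}|\mathbb D^iv|\le C\varepsilon\,e^{-(\lambda-\delta)s}. \tag{4.16}
$$

The local solution, its continuation and the background outside $J$ fit together into a smooth solution of (4.5) on $M$. The form $Z$ vanishes for the local solution. It then has zero data at $s=s_0$, so it vanishes everywhere. We have thus solved (2.2), and hence (2.1).

*Proof of (a).* Outside $J$ we have $g=\bar g$, so a future-directed causal curve cannot leave $J$. In $J\cap\{s\ge s_0\}$, after decreasing $\epsilon_*$ if necessary, $s$ is a time function and causal curves have $\gamma$-speed at most 2. On the compact remainder of $J$, and outside $J$, $t$ is a time function and causal speeds are bounded. Since $\mathcal N$ and $S$ are complete, every past-inextendible causal curve reaches $S$.

*Proof of (b).* A causal geodesic that never meets $J$ is a geodesic of the background. Its momenta along $x^I$ and the norm of its momentum along $\Sigma$ are conserved. By (3.2), $dt/d\varsigma$ is then bounded, where $\varsigma$ is an affine parameter. Such a geodesic is future complete.

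Any other future-inextendible causal geodesic eventually stays in $J\cap\{s\ge s_0\}$, and $s\to\infty$ along it. For $g_0$, the Christoffel symbols $\Gamma^s_{ab}$ are the components of the positive definite tensor $ds^2+\gamma$. By (4.4) and (4.16), both $e^{-2s}g$ and $e^{-2s}\mathcal G$ tend to $-ds^2+\gamma$ in $C^1$ on $J$. In either frame, therefore, $d^2s/d\varsigma^2\le0$ for large $s$. So $ds/d\varsigma$ is bounded and $\varsigma\to\infty$.

*Proof of (c).* For $|x|\le ct$ and large $t$, the coordinate $z$ is bounded and $e^s$ is comparable to $t$. The frame of Subsection B is then related to the comoving frame by a bounded matrix with bounded inverse. By (4.4), the tensor $\bar\nabla-\mathbb D$ is bounded together with its derivatives. Each derivative in a unit direction thus contributes a factor $O(t^{-1})$, and (4.16) gives (4.1) for large $t$. For bounded $t$, it follows from the local estimate and (4.16). This completes the proof of the theorem. ∎

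### F. Explicit Cauchy data

Let us show that the constraints leave ample freedom. On $S$, keep the background product metric and the constant value of $\chi$. Let $\pi$ be the Einstein frame second fundamental form minus its trace times the metric, and let $\chi_\perp$ be the normal derivative of $\chi$. The constraints reduce to

$$
\operatorname{div}\pi=0,\qquad \kappa\chi_\perp^2=R_S-|\pi|^2+\frac{(\operatorname{tr}\pi)^2}{n-1}, \tag{4.17}
$$

where $R_S$ is the scalar curvature of $S$.

Write $l=x^{n-2}$, and let $i,j$ run over the other directions of $S$. For any small, smooth, compactly supported symmetric tensor $X^{ij}$, set

$$
\pi^{ij}=\bar\pi^{ij}+\partial_l^2X^{ij},\qquad \pi^{il}=-\partial_l\nabla_jX^{ij},\qquad \pi^{ll}=\bar\pi^{ll}+\nabla_i\nabla_jX^{ij}, \tag{4.18}
$$

with $\nabla$ the connection of $S$. Since $\partial_l$ is parallel, the first constraint holds identically. We distinguish two cases.

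(i) If $\beta\ne0$, then $\bar\chi_\perp\ne0$. The second constraint determines a smooth $\chi_\perp$ close to $\bar\chi_\perp$ and equal to it outside the support of $X$. For $n=4$, the tensor $X$ consists of six free functions of all four space coordinates.

(ii) If $\beta=0$, $\Sigma$ is closed and $db/dt\ne0$ at $t_0$, first choose any small, compactly supported $\chi_\perp(x)$. Add to $\bar\pi$ a term $\varphi(x)\sigma^{-1}$, which is divergence free. The derivative of the second constraint with respect to $\varphi$ is proportional to $db/dt$, so that constraint can be solved for $\varphi$. The perturbation (4.18) can then be added wherever $\chi_\perp\ne0$.

Case (i) includes solutions with no continuous symmetry. A Killing field that preserves $\phi$ is tangent to the level set $S$ and preserves $\pi$. It also preserves $\bar\pi$, because it does so outside a compact set and both objects are analytic on $S$. Its flow therefore preserves the support of $\pi-\bar\pi$.

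Now take finitely many points of $S$ that no nontrivial isometry fixes simultaneously, and let $X$ be a sum of nonzero bumps in tiny balls about them. The flow must keep a point in each ball for all time, so it stays in a small neighbourhood of the identity. A Lie group has no small subgroups. The Killing field hence vanishes on $S$, and so everywhere.

## V. Effective cosmologies on a four-dimensional hypersurface

Let $n=4$, and consider any of the solutions given by the theorem. We work on a hypersurface $l=l_0$, in the region $|r|\le ct$ with $c<1$. At late times this region contains every observer with fixed spatial coordinates.

For the background, (3.2) gives

$$
\bar\psi=1-\frac{m_4b_0}t+O(t^{-2}),\qquad \bar\phi=1-\frac{m_3b_0}t+O(t^{-2}).
$$

Its directional Hubble parameters are $H_1=O(t^{-2})$ and $H_2=H_3=t^{-1}+O(t^{-2})$. Substitution in (2.4) yields, in the comoving orthonormal frame,

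$$
\bar\Theta_{\mu\nu}=-\frac{m_4b_0}{8\pi t^3}\operatorname{diag}(2,0,1,1)+O(t^{-4}).
$$

By (2.3), $\Theta_{\mu\nu}$ is a smooth expression in $\mathsf g$, $\phi$ and their first two derivatives. The hypersurface is totally geodesic in the background. The background curvature and $\mathcal D\mathcal D\bar\phi$ are $O(t^{-3})$, and $\mathcal D\bar\phi=O(t^{-2})$. Hence (4.1), with $\lambda=3/2$, gives $\Theta-\bar\Theta=O(\varepsilon t^{-7/2+\delta})$. For the perturbed solution we therefore have

$$
\Theta_{\mu\nu}=-\frac{m_4b_0}{8\pi t^3}\operatorname{diag}(2,0,1,1)+O(t^{-7/2+\delta}). \tag{5.1}
$$

Let $\mathsf n$ be the future unit normal to the slices of constant $t$ within the hypersurface. In the same way, we obtain

$$
\mathsf n(\ln\psi)=\frac{m_4b_0}{t^2}+O(t^{-5/2+\delta}),\qquad
\mathsf n(\ln\phi)=\frac{m_3b_0}{t^2}+O(t^{-5/2+\delta}). \tag{5.2}
$$

The expansion tensor of $\mathsf n$ differs from that of the background by $O(t^{-5/2+\delta})$, and its derivative differs by $O(t^{-7/2+\delta})$. Let $H_i$ be its eigenvalues and $H$ their mean. The mean Hubble, deceleration and anisotropy parameters are

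$$
\begin{gathered}
H=\frac2{3t}+O(t^{-2}),\qquad q=\mathsf n(H^{-1})-1=\frac12+O(t^{-1}),\\
A_h=\frac13\sum_i\Big(\frac{H_i-H}H\Big)^2=\frac12+O(t^{-1}).
\end{gathered} \tag{5.3}
$$

Let us note some consequences, none of which requires a symmetry of the perturbation.

(i) If $m_4\ne0$, the ratios of the pressures of $\Theta$ to its energy density tend to $0$, $1/2$ and $1/2$. The energy flux and the off-diagonal stresses become negligible in comparison with the density.

(ii) If $m_4\ne0$, the late-time energy density is positive exactly when the extra dimension is contracting, namely when $m_4<0$.

(iii) The universe decelerates and does not become isotropic.

(iv) The coefficients $m_3b_0$ and $m_4b_0$ are unaffected by the perturbation. This is where the full strength of (4.10) is needed. Koiso's identity alone gives $L\ge2$ on $\hat H$, which leads to an error $O(t^{-3+\delta})$ in (5.1), larger than the induced matter itself.

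## VI. Conclusions

We have enlarged the Bianchi type III solutions of the MBDT from a family with finitely many constants to one that contains all their sufficiently small, compactly supported perturbations. The new solutions may depend on all five coordinates. They are future complete, and their effective 4D cosmology is given by (5.1)–(5.3). The late-time predictions of the homogeneous models are therefore not artefacts of homogeneity or of the cylinder condition.

The theorem holds for every $n\ge3$. For $n=3$ it gives the future stability, without symmetry, of the locally rotationally symmetric Bianchi type III solutions (3.2) on $\Sigma\times\mathbb R$, in standard BD theory and in general relativity with a massless scalar field. It also applies to vacuum general relativity, although we have not constructed data with $\chi$ constant and $\chi_\perp=0$.

Some limitations remain. The noncompactness of the flat directions and the compact support of the perturbation are both used in the proof, so the problem on $\Sigma\times S^1$ without the symmetry of [6,7] is not settled here. The spectral constant (4.10) is optimal, but we do not claim this for the pointwise rate (4.1). Finally, the Kantowski-Sachs and Bianchi type I models of [3] do not approach the cone (4.3), and they would require a different argument.
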